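# A one-lemma proof of the Bögli–Siegl theorem on convergence of pseudospectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bögli and Siegl proved that pseudospectra converge locally in Hausdorff distance when closed operators in varying Hilbert spaces converge in the generalised norm resolvent sense. We give a one-page proof. Its only lemma says that $\|A^m(I-zA)^{-m}\|$ is a continuous $[0,\infty]$-valued function of the bounded operator $A$ and the number $z$. The same proof covers $(n,\varepsilon)$-pseudospectra, Banach spaces and non-dense domains. We also give a short, self-contained proof of their second main theorem, on constant resolvent norm. Two complements give the exact condition for convergence and a sharp perturbation bound.

## 1. The theorem and its history

### Statement

Let $\mathcal G$ be a complex Banach space. Let $P,P_k$ be projections on $\mathcal G$ of norm at most $1$, with ranges $\mathcal H,\mathcal H_k$. The main example is a Hilbert space with orthogonal projections.

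Let $T,T_k$ be closed operators in $\mathcal H,\mathcal H_k$. Following Weidmann (see [1]), we say that $T_k\to T$ in the *generalised norm resolvent sense* if, for some $\lambda_0\in\rho(T)\cap\bigcap_k\rho(T_k)$,
$$
\|(T_k-\lambda_0)^{-1}P_k-(T-\lambda_0)^{-1}P\|\longrightarrow 0 .
$$

Fix an integer $m\ge1$ and a number $\varepsilon>0$. Put
$$
c=\varepsilon^{-m},\qquad r_T(z)=\|(T-z)^{-m}\|,\qquad S(T)=\{z\in\mathbb C: r_T(z)>c\},
$$
where $r_T=\infty$ on $\sigma(T)$. For $m=1$, the set $S(T)$ is the pseudospectrum $\sigma_\varepsilon(T)$. For $m=2^n$, it is Hansen's $(n,\varepsilon)$-pseudospectrum. We write $d_{\rm H}$ for the Hausdorff distance.

**Theorem 1.** *Let $T_k\to T$ in the generalised norm resolvent sense, and let $K\subset\mathbb C$ be compact. Assume that*

*(i) $\overline{S(T)}\cap K=\overline{S(T)\cap K}\neq\emptyset$;*

*(ii) $r_T$ is not identically equal to $c$ on any non-empty open set.*

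*Then $\overline{S(T_k)}\cap K$ is non-empty for large $k$, and*
$$
d_{\rm H}\big(\overline{S(T_k)}\cap K,\ \overline{S(T)}\cap K\big)\longrightarrow0 .
$$

This contains the main theorem of Bögli and Siegl [1, Theorem 2.1], where $m=1$, and its extension [1, Theorem 2.5], where $m=2^n$. It also contains their Banach space version [1, Remark 2.2], where $P=P_k=I$. Unlike [1], we do not assume dense domains, and we exclude constant resolvent norm only at the level $c$.

### Previous work

Harrabi [8] proved convergence of pseudospectra for bounded operators converging in norm. Hansen [7, Theorem 5.3] treated closed operators in one Hilbert space converging in the gap topology. His hypothesis on $K$ was corrected to (i) in [1].

The only proof I know of the full Bögli–Siegl theorem is the original one [1, Section 4]. It has three stages.

1. Kato's region of boundedness of $(T_k)$ is identified with $\rho(T)$. One inclusion transplants approximate eigenvectors from $\mathcal H$ to $\mathcal H_k$, extracts a diagonal sequence, and repeats the argument for the adjoints. The other uses spectral mapping and stability theorems from [9].
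2. Pointwise information is made locally uniform by resolvent expansions. This is done separately on the spectrum, on the rest of the pseudospectrum, and outside its closure.
3. For $m=2^n$, three more lemmas are added, together with a list of changes to the earlier proofs.

Later work treats neighbouring settings. For elements of a Banach algebra, Dhara, Kulkarni and Seidel [5] prove joint continuity of $\|(z-a)^{-2^n}\|^{-1/2^n}$ and characterise continuity of the $(n,\varepsilon)$-pseudospectrum. For bounded operators, Lindner and Schmeckpeper [10] give a short passage from convergence of resolvent norms to convergence of pseudospectra. For densely defined operators on fixed Hilbert spaces, Colbrook and Drysdale [4] and Buchinger, Lindner and Wittig [3] obtain continuity results using lower norms, adjoints and the gap. Bögli [2] treats generalised strong resolvent convergence outside an exceptional set.

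### What is new

The main contribution is the proof. We treat the projected resolvent at $\lambda_0$ as a free variable $A$ ranging over all bounded operators. A geometric sum then gives joint continuity in $(A,z)$, including at spectral points. This single fact replaces all three stages above.

The proof uses no adjoints, approximate eigenvectors, lower norms, gap metric or region of boundedness. Besides compactness and the closed graph theorem, it needs two textbook facts:

- The invertible operators form an open set, on which inversion is continuous.
- A holomorphic operator-valued function equals its mean over circles.

Some ingredients are known. The operator $I-zA$ occurs in the proof of [1, Lemma 4.1], where it is used only for $z\in\rho(T)$. Identity (1) below is a variant of [1, Lemma 4.5]. Our lemma is an analogue for pseudo-resolvents of the continuity result in [5], and the concluding level-set argument is standard (compare [5, 10]). None of these results is assumed below.

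## 2. Proof of Theorem 1

For $A\in\mathcal B(\mathcal G)$ and $z\in\mathbb C$, define
$$
F(A,z)=\begin{cases}\|A^m(I-zA)^{-m}\| & \text{if } I-zA \text{ is invertible},\\ \infty&\text{otherwise.}\end{cases}
$$

**Lemma.** *The function $F:\mathcal B(\mathcal G)\times\mathbb C\to[0,\infty]$ is continuous.*

*Proof.* Let $(A_k,z_k)\to(A,z)$, and put $L_k=I-z_kA_k$ and $L=I-zA$. If $L$ is invertible, then $F(A_k,z_k)\to F(A,z)$ by continuity of inversion.

If $L$ is not invertible, we must show that $F(A_k,z_k)\to\infty$. Suppose instead that it is bounded along a subsequence. Along this subsequence $L_k$ is invertible, and the finite geometric series gives
$$
L_k^{-1}=\sum_{j=0}^{m-1}(z_kA_k)^j+z_k^m\,L_k^{m-1}\,\big(A_k^mL_k^{-m}\big). \tag{1}
$$
The last factor has norm $F(A_k,z_k)$, so $L_k^{-1}$ stays bounded. Hence
$$
L_k^{-1}L=I+L_k^{-1}(L-L_k)\longrightarrow I .
$$
Thus $L_k^{-1}L$ is invertible for some $k$, and so is $L$, a contradiction. $\square$

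*Proof of Theorem 1.* Write $\Lambda=\overline{S(T)}\cap K$ and $\Lambda_k=\overline{S(T_k)}\cap K$. After translating $T$, $T_k$ and $K$, we may assume $\lambda_0=0$. Then $A_k:=T_k^{-1}P_k$ converges in norm to $A:=T^{-1}P$.

**Step 1: the resolvent norms are values of $F$.** With respect to $\mathcal G=\mathcal H\oplus\ker P$,
$$
A=T^{-1}\oplus0,\qquad I-zA=(T-z)T^{-1}\oplus I .
$$
Since $T^{-1}$ maps $\mathcal H$ bijectively onto $\operatorname{Dom}T$, the operator $I-zA$ is invertible exactly when $z\in\rho(T)$. In that case
$$
A(I-zA)^{-1}=(T-z)^{-1}\oplus0 . \tag{2}
$$
Because $\|P\|\le1$, every $B\in\mathcal B(\mathcal H)$ satisfies $\|B\oplus0\|=\|BP\|=\|B\|$. Taking $m$-th powers in (2), and arguing likewise for $T_k$, we get
$$
r_T=F(A,\cdot),\qquad r_{T_k}=F(A_k,\cdot).
$$
By the lemma these functions are continuous, and
$$
z_k\to z\quad\Longrightarrow\quad r_{T_k}(z_k)\to r_T(z). \tag{3}
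$$
The same holds along subsequences. Now fix $\delta>0$.

**Step 2: for large $k$, every point of $\Lambda$ is within $\delta$ of $\Lambda_k$.** By (i), the non-empty compact set $\Lambda$ is covered by finitely many open $\delta$-discs with centres in $S(T)\cap K$. At each centre $w$ we have $r_{T_k}(w)\to r_T(w)>c$. So for large $k$ all the centres lie in $\Lambda_k$. In particular, $\Lambda_k\ne\emptyset$.

**Step 3: for large $k$, every point of $\Lambda_k$ is within $\delta$ of $\Lambda$.** Otherwise, by compactness of $K$, there are points $z_k\in\Lambda_k$ which converge along a subsequence to some $z\in K\setminus\Lambda$. Since $r_{T_k}(z_k)\ge c$, (3) gives $r_T(z)\ge c$.

On the other hand, $z\notin\overline{S(T)}$, so $r_T\le c$ on an open disc $D$ centred at $z$. In particular, $(T-\cdot)^{-m}$ is holomorphic on $D$. For every $s$ smaller than the radius of $D$, the mean value formula gives
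$$
c\le r_T(z)\le\frac1{2\pi}\int_0^{2\pi}r_T(z+se^{it})\,dt .
$$
The integrand is continuous and at most $c$, so it equals $c$. Thus $r_T\equiv c$ on $D$, contradicting (ii).

Steps 2 and 3 give $d_{\rm H}(\Lambda_k,\Lambda)\le\delta$ for large $k$. $\square$

This completes the proof of the main theorem. It does not depend on the remaining sections.

## 3. The theorem on constant resolvent norm

The second main result of [1] concerns the failure of (ii). A Banach space is *complex uniformly convex* if for every $\alpha>0$ there is $\beta>0$ with the following property: if $\|y\|>\alpha$ and $\|x+\zeta y\|\le1$ for all $|\zeta|<1$, then $\|x\|<1-\beta$. Hilbert spaces have this property.

**Theorem 2** ([1, Theorems 3.2 and 3.4]). *Let $T$ be a closed operator in a complex uniformly convex Banach space. If $\|(T-z)^{-m}\|=M>0$ on a non-empty open set $U\subset\rho(T)$, then $\|(T-z)^{-m}\|\ge M$ for all $z\in\rho(T)$.*

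We keep the plan of [1], with two changes. One integral against the classical Fejér kernel replaces the lemma quoted there from Globevnik and Vidav [6]. Formula (2) replaces the resolvent expansions.

*Proof.* After a translation, $U$ contains a closed disc $|z|\le s$ with $s>0$. Put $A=T^{-1}$. By (2), near $0$,
$$
(T-z)^{-m}=A^m(I-zA)^{-m}=A^m+mzA^{m+1}+O(z^2).
$$
For $|\zeta|<1$, Cauchy's formulas for the Taylor coefficients therefore give
$$
A^m+\tfrac{ms}{2}\,\zeta A^{m+1}=\frac1{2\pi}\int_0^{2\pi}(T-se^{it})^{-m}\,\big(1+\operatorname{Re}(\zeta e^{-it})\big)\,dt .
$$
The weight is positive and has mean $1$, so this operator has norm at most $M$.

Choose vectors $e_k$ of norm $1/M$ such that $x_k=A^me_k$ satisfies $\|x_k\|\to1$. Then $\|x_k+\zeta\tfrac{ms}2Ax_k\|\le1$ for all $|\zeta|<1$. Complex uniform convexity forces $Ax_k\to0$.

Let $z\in\rho(T)$. Since $Ax_k\to0$, we have $(I-zA)^mx_k-x_k\to0$. Applying the bounded operator $(I-zA)^{-m}$ gives $x_k-(T-z)^{-m}e_k\to0$. Hence $\|(T-z)^{-m}e_k\|\to1$, and so $\|(T-z)^{-m}\|\ge M$. $\square$

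## 4. Two complements

I have not seen the following two statements in the literature.

### The exact condition for convergence

Hypotheses (i) and (ii) can be replaced by one condition that is also necessary. This is a local counterpart, for unbounded operators, of the criterion in [5]. The idea of dilating $T$ comes from [1, Example 2.4].

**Proposition 3.** *Let $\rho(T)\ne\emptyset$, and let $K$ be compact with $S(T)\cap K\neq\emptyset$. The conclusion of Theorem 1 holds for every sequence converging to $T$ in the generalised norm resolvent sense if and only if*
$$
\overline{S(T)\cap K}=\{z\in K:r_T(z)\ge c\}. \tag{4}
$$

*Proof.* We always have
$$
\overline{S(T)\cap K}\subset\Lambda\subset\{z\in K:r_T(z)\ge c\}.
$$
If (4) holds, these three sets coincide. Then (i) holds, so Step 2 applies. The first paragraph of Step 3 already gives a contradiction, so (ii) is not needed.

Suppose (4) fails. After a translation, $0$ belongs to its right side but not to its left side. Then $r_T(0)=c$, and $r_T\le c$ on $K\cap D$ for some open disc $D$ centred at $0$.

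Since $0\in\rho(T)$, the function $r_T$ is Lipschitz near $0$, say with constant $\ell$. Shrink $D$ so that this Lipschitz bound holds on $D$ and $\ell|z|<c$ there. For $t>0$ we have $r_{tT}(z)=t^{-m}r_T(z/t)$.

If $t<1$, then $r_{tT}(0)>c$, so $\overline{S(tT)}\cap K$ contains $0$. If $t>1$ and $z\in K\cap D$, then
$$
r_T(z/t)\le c+\ell|z|(1-1/t)<ct\le ct^m .
$$
Thus $r_{tT}<c$ on $K\cap D$, so $\overline{S(tT)}\cap K$ misses $D$.

Let $t_k\to1$ alternately from below and from above. Then $(t_kT)^{-1}\to T^{-1}$ in norm, but the sets $\overline{S(t_kT)}\cap K$ have no Hausdorff limit. $\square$

### A sharp perturbation bound

For $m=1$, the dependence of $F$ on $A$ can be made quantitative. Put $\gamma_T(z)=1/\|(T-z)^{-1}\|$, with the conventions $1/\infty=0$ and $1/0=\infty$. Thus $\sigma_\varepsilon(T)=\{\gamma_T<\varepsilon\}$.

**Proposition 4.** *Let $T,T'$ be closed operators in the ranges of projections $P,P'$ on $\mathcal G$ of norm at most $1$. Suppose $0\in\rho(T)\cap\rho(T')$, and put $\eta=\|T^{-1}P-(T')^{-1}P'\|$. Then, for every $z\in\mathbb C$,*
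$$
\left|\frac1{|z|+\gamma_T(z)}-\frac1{|z|+\gamma_{T'}(z)}\right|\le\eta . \tag{5}
$$

*Proof.* Put $A=T^{-1}P$, $L=I-zA$ and $a=\|(T-z)^{-1}\|$. Define $A',L',a'$ likewise. If $L$ is invertible, then $L^{-1}=I+zAL^{-1}$, so $\|L^{-1}\|\le1+|z|a$ by (2). The same holds for $L'$.

If $L$ and $L'$ are both invertible, then
$$
AL^{-1}-(L')^{-1}A'=(L')^{-1}(A-A')L^{-1}.
$$
Hence $|a-a'|\le\eta(1+|z|a)(1+|z|a')$, which is (5).

If only one of them is invertible, say $L$, then $z\ne0$, and the Neumann series gives
$$
1\le\|L^{-1}\|\,\|L-L'\|\le(1+|z|a)\,|z|\,\eta .
$$
This is (5) with $\gamma_{T'}(z)=0$. If neither is invertible, the left side of (5) is zero. $\square$

Equality holds in (5) when $T,T'$ are positive scalars acting on $\mathbb C$ and $0\le z\le\min(T,T')$.
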